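\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Open problem}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{\operatorname{supp}}

\title{A Short Proof That the Maximum Balanced Nonlinearity in 8 Variables is 116}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Why can a balanced Boolean function in 8 variables not reach nonlinearity 118? Lou, Xu and Wang recently proved that the maximum is 116, through a series of case analyses. We give a short proof without case analysis. A function of nonlinearity 118 would yield a $\{0,\pm1\}$-valued function whose support has at least 86 points, although its two halves have at most 57 and 28 points. The same proof shows that, for every $n\ge4$, balanced functions in $2n$ variables have nonlinearity at most $2^{2n-1}-2^{n-1}-4$. In particular, the maximum in 10 variables is 492.
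\end{abstract}

\section{Introduction}

Balancedness and high nonlinearity are two basic requirements on the Boolean functions of a symmetric cipher \cite{Car}, and they compete with each other. In $2n$ variables, the largest nonlinearity $2^{2n-1}-2^{n-1}$ is reached only by bent functions, none of which is balanced. Write $NLB_m$ for the largest nonlinearity of a balanced function in $m$ variables. In coding terms, this is the covering radius of the Reed--Muller code RM$(1,m)$ among balanced words. Dobbertin \cite{Dob} proved that
\[
NLB_{2n}\ge 2^{2n-1}-2^n+NLB_n,
\]
and conjectured that equality holds. His construction, like that of Seberry, Zhang and Zheng \cite{SZZ}, gives $NLB_8\ge116$, while the elementary upper bound is 118.

The gap was closed by Lou, Xu and Wang \cite{LXW}, who proved that $NLB_8=116$. They attach a quadratic form to a hypothetical function of nonlinearity 118 and determine its rank. They then go through the possible weights of this form, the possible numbers of zeros of an auxiliary function, and the 6-variable functions at distance 4, 5 or 6 from a bent function. They also report an independent preprint claiming a computer-assisted proof, which we have not seen.

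In this paper, we give a shorter proof. Its starting point is taken from \cite{LXW}: the functions $u$ and $v$ below, the quadratic form, and the splitting along its radical are theirs. Our Proposition~1 is a streamlined version of their Lemma~3 and Proposition~2, and our Proposition~2 is a variant of their Lemma~4. The new step is Proposition~3. We compute the polar form from the \emph{zeros} of one half of $v$, and linear algebra then shows that there are at least seven such zeros. This replaces Propositions~3 and~4 and Lemmas~5 and~6 of \cite{LXW}. No result of \cite{LXW} is assumed, and only textbook facts on quadratic functions are quoted.

The argument is the same in $2n$ variables for every $n\ge4$, so we write it in that generality. It thereby also settles Open problems~3 and~4 of \cite{LXW}.

Section~2 fixes the notation and recalls the standard facts. Section~3 contains the proof, and Section~4 closes with two questions.

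\section{Preliminaries}

Let $B_m$ be the set of maps $\F^m\to\F$. We write $\E$ for the average of a function over its domain. For $h:\F^m\to\mathbb{R}$, put $\supp(h)=\{x:h(x)\ne0\}$ and define the \emph{Fourier--Hadamard transform}
\[
\widehat h(a)=\sum_{x\in\F^m}h(x)(-1)^{a\cdot x}.
\]
If $L$ is an invertible matrix, the transform of $h\circ L$ is $\widehat h\circ (L^{T})^{-1}$. So any invertible linear change of variables in $\widehat h$ comes from one in $h$. We call $h$ \emph{ternary} if its values lie in $\{0,\pm1\}$. For such $h$, Parseval's identity reads
\begin{equation}\label{parseval}
\E\,\widehat h^{\,2}=|\supp(h)|.
\end{equation}

The \emph{Walsh transform} $W_f$ of $f\in B_m$ is the transform of $(-1)^f$. The function $f$ is \emph{balanced} if $W_f(0)=0$. Its \emph{nonlinearity}, that is, its Hamming distance from the affine functions, is
\[
nl(f)=2^{m-1}-\tfrac12\max_a|W_f(a)|.
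\]

We call $Q\in B_m$ \emph{quadratic} if its algebraic degree is at most 2. Equivalently, its \emph{polar form}
\[
\beta_Q(a,b)=Q(a+b)\oplus Q(a)\oplus Q(b)\oplus Q(0)
\]
is bilinear. Note that $\beta_Q(a,a)=0$. The rank of $\beta_Q$ is the \emph{polar rank} of $Q$, and the \emph{radical} is $\{b:\beta_Q(a,b)=0\text{ for all }a\}$. The following facts are classical.

\begin{lemma}[{\cite[Chapters 13 and 15]{MS}}]\label{quad}
\textup{(i)} A quadratic $Q\in B_m$ has even polar rank $2r$, and $W_Q$ is nonzero at exactly $2^{2r}$ points, where it equals $\pm2^{m-r}$.

\textup{(ii)} Two distinct quadratic functions differ on at least a quarter of $\F^m$.
\end{lemma}

\section{The value of $NLB_8$ is 116}

Fix $n\ge4$ and put $M=2^{n-1}$, which is a multiple of 8. For 8 variables, read $n=4$ and $M=8$ throughout. Suppose that $f\in B_{2n}$ is balanced and $nl(f)>2^{2n-1}-M-4$. Then $|W_f|<2M+8$. Since $W_f(0)=0$, we have $W_f(\omega)=-2\sum_{\omega\cdot x=1}(-1)^{f(x)}$, and this sum has an even number of terms. Hence
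\begin{equation}\label{start}
W_f\equiv0\pmod 4,\qquad |W_f|\le2M+4.
\end{equation}
We will construct a ternary function $v$ and obtain incompatible bounds on the size of its support.

\subsection{A polar form determined by the zeros of a ternary function}

The next lemma is a signed version of the familiar fact that half the weight, taken modulo 2, is a quadratic form on an even binary code, with the inner product as its polar form (see e.g., \cite[Section~2]{TF}). Related congruences appear in \cite[Proposition~1]{LXW} and \cite[Lemma~1]{HSS}.

\begin{lemma}\label{key}
Let $m\ge3$ and $c\in\{0,2\}$, and let $h$ be a ternary function on $\F^m$ with $\widehat h\equiv c\pmod4$ everywhere. Define $Q_h\in B_m$ by $\widehat h\equiv c+4Q_h\pmod 8$. Then $Q_h$ is quadratic, and
\[
\beta_{Q_h}(a,b)=\bigoplus_{x:\,h(x)\ne0}(a\cdot x)(b\cdot x)=\bigoplus_{x:\,h(x)=0}(a\cdot x)(b\cdot x).
\]
\end{lemma}

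\begin{proof}
Expanding $(1-(-1)^{a\cdot x})(1-(-1)^{b\cdot x})$ gives
\[
\widehat h(0)-\widehat h(a)-\widehat h(b)+\widehat h(a+b)=4\sum_{x:\,a\cdot x=b\cdot x=1}h(x).
\]
Dividing by 4 and reducing modulo 2, we get the first formula, which is bilinear. The second follows because $\{x:a\cdot x=b\cdot x=1\}$ has even size when $m\ge3$.
\end{proof}

When $c=2$, the value $Q_h(a)$ is the unique bit such that
\begin{equation}\label{sign}
(-1)^{Q_h(a)}\,\widehat h(a)\equiv2\pmod 8.
\end{equation}

The function $F=(-1)^f$ has no zeros and $\widehat F(0)=0$, so $Q_F$ is linear by Lemma~\ref{key}. If $Q_F=0$, then $8\mid W_f$ and so $|W_f|\le2M$. As $W_f(0)=0$, this gives $\E W_f^2<4M^2=2^{2n}$, contrary to \eqref{parseval}. After a linear change of variables, we may therefore assume that $Q_F(a,j)=j$ for $(a,j)\in\F^{2n-1}\times\F$. Put
\[
u(x)=\frac{F(x,0)+F(x,1)}2,\qquad v(x)=\frac{F(x,0)-F(x,1)}2 .
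\]
These functions are ternary, and their supports partition the $2M^2$ points of $\F^{2n-1}$. Since $2\widehat u(a)=W_f(a,0)$ and $2\widehat v(a)=W_f(a,1)$, we have $\widehat u(0)=0$ and, by \eqref{start},
\begin{equation}\label{uv}
\widehat u\equiv0,\quad \widehat v\equiv2\pmod4,\qquad |\widehat u|\le M,\qquad |\widehat v|\le M+2.
\end{equation}
The zeros of $v$ form the support of $u$, so Lemma~\ref{key} shows that $Q_u$ and $Q_v$ have the same polar form.

\subsection{The support of $v$ must be large}

Let $s=|\supp(v)|$ and
\[
X=(-1)^{Q_v}\,\widehat v-2.
\]
By \eqref{sign} and \eqref{uv}, the values of $X$ are multiples of 8 between $-M-4$ and $M$. Hence $|X|\le M$.

\begin{proposition}\label{large}
The polar rank of $Q_v$ is $2n-2$, and $s\ge M^2+4M-10$. Moreover,
\begin{equation}\label{slack}
\E(M^2-X^2)\le6,\qquad \E(M-X)\le\tfrac72 .
\end{equation}
\end{proposition}

\begin{proof}
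Let $2r\le 2n-2$ be the common polar rank of $Q_u$ and $Q_v$, and put $t=2^r\le M$. By Lemma~\ref{quad}(i), $\E(-1)^{Q_u}\le1/t$, so $Q_u=1$ on a proportion at least $(t-1)/(2t)$ of the points. At these points $\widehat u^{\,2}\le(M-4)^2=M^2-8(M-2)$. At the others $\widehat u^{\,2}\le M^2$, with strict inequality at $0$. Therefore, by \eqref{parseval},
\begin{equation}\label{lower}
s=2M^2-\E\,\widehat u^{\,2}>M^2+4(M-2)\frac{t-1}{t}.
\end{equation}
On the other hand, Lemma~\ref{quad}(i) gives
\begin{equation}\label{mean}
\E X+2=\E\big((-1)^{Q_v}\widehat v\,\big)=\frac1{2^{2n-1}}\sum_xv(x)W_{Q_v}(x)\le t,
\end{equation}
and so
\[
s=\E(X+2)^2=\E X^2+4\,\E X+4\le M^2+4(t-1).
\]
Comparing with \eqref{lower}, we get $t>M-2$. Since $t$ is a power of 2, it follows that $t=M$, that is, $r=n-1$.

Now \eqref{lower} gives $s>M^2+4M-12$. As $s\equiv\widehat v(0)\equiv0\pmod2$, we obtain $s\ge M^2+4M-10$. Consequently,
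\[
\E(M^2-X^2)+4\,\E(M-2-X)=M^2+4M-4-s\le6.
\]
Both averages on the left are nonnegative, the second by \eqref{mean}. This proves \eqref{slack}.
\end{proof}

\subsection{The two halves of $v$ must have small supports}

By Proposition~\ref{large}, the radical of $Q_v$ has dimension 1. Change variables linearly in $v$ so that it is spanned by $(0,\ldots,0,1)$. Then $Q_v(a,0)\oplus Q_v(a,1)$ is constant for $a\in\F^{2n-2}$. Writing $v_j(y)=v(y,j)$, we have
\[
\widehat v(a,j)=\widehat v_0(a)+(-1)^j\,\widehat v_1(a).
\]
Exchanging $v_0$ and $v_1$ fixes $\widehat v(a,0)$ and negates $\widehat v(a,1)$, so by \eqref{sign} it complements $Q_v(a,1)$. We may thus assume that
\[
Q_v(a,0)=Q_v(a,1)=p(a).
\]
These changes preserve $s$ and the polar rank, and at most permute the values of $X$. So Proposition~\ref{large} still holds, and $p\in B_{2n-2}$ is quadratic with zero radical. With $X_j(a)=X(a,j)$, we have
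\begin{equation}\label{halves}
(-1)^p\,\widehat v_0=2+\frac{X_0+X_1}2,\qquad (-1)^p\,\widehat v_1=\frac{X_0-X_1}2 .
\end{equation}

\begin{proposition}\label{half1}
We have $|\supp(v_1)|\le 7M/2$.
\end{proposition}

\begin{proof}
Since $|X_j|\le M$, \eqref{halves} gives both $|\widehat v_1|\le M$ and $|\widehat v_1|\le M-(X_0+X_1)/2$. Multiplying and averaging, we get $\E\,\widehat v_1^{\,2}\le M\,\E(M-X)$. Now apply \eqref{parseval} and \eqref{slack}.
\end{proof}

\begin{proposition}\label{half0}
We have $|\supp(v_0)|\le M^2-7$.
\end{proposition}

\begin{proof}
By \eqref{halves}, $\widehat v_0\equiv2\pmod4$, so Lemma~\ref{key} applies to $v_0$. We first show that $Q_{v_0}=p$. The values of $M^2-X^2$ are nonnegative multiples of 64, so by \eqref{slack} they are nonzero on a proportion at most $6/64$ of the points. Hence $|X_0(a)|=|X_1(a)|=M$ for all but a proportion at most $12/64<1/4$ of the points $a$. Whenever this holds, $(X_0(a)+X_1(a))/2\in\{0,\pm M\}$ is a multiple of 8, and $Q_{v_0}(a)=p(a)$ by \eqref{sign} and \eqref{halves}. Lemma~\ref{quad}(ii) now gives $Q_{v_0}=p$.

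Let $Z\subseteq\F^{2n-2}$ be the set of zeros of $v_0$. By Lemma~\ref{key},
\[
\beta_p(a,b)=\bigoplus_{y\in Z}(a\cdot y)(b\cdot y).
\]
A vector orthogonal to $Z$ lies in the radical of $p$, so $Z$ spans $\F^{2n-2}$. Also, $0=\beta_p(a,a)=a\cdot\sum_{y\in Z}y$ for every $a$, so the vectors of $Z$ sum to zero. Thus $Z$ is a linearly dependent spanning set, and $|Z|\ge2n-1\ge7$. Since $\F^{2n-2}$ has $M^2$ points, the bound follows.
\end{proof}

\subsection{End of the proof}

\begin{theorem}
We have $NLB_8=116$. More generally, $NLB_{2n}\le2^{2n-1}-2^{n-1}-4$ for every $n\ge4$, and $NLB_{10}=492$.
\end{theorem}

\begin{proof}
If the upper bound fails, then Propositions~\ref{large}--\ref{half0} give
\[
M^2+4M-10\le s\le(M^2-7)+\tfrac72M.
\]
This means $M\le6$, whereas $M\ge8$. (In 8 variables it reads $86\le s\le57+28$.) So the upper bound holds. In particular, $NLB_8\le116$ and $NLB_{10}\le492$.

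For the lower bounds we recall Dobbertin's construction \cite{Dob}. Take a balanced $g\in B_n$, and define $G$ on $\F^n\times\F^n$ by $G(x,0)=g(x)$ and $G(x,y)=x\cdot y$ for $y\ne0$. Summing over $x$ first, we find
\[
W_G(0,b)=0,\qquad W_G(a,b)=W_g(a)+2^n(-1)^{a\cdot b}\quad(a\ne0).
\]
Choose $g=x_1x_2\oplus x_3$ for $n=4$, and $g=x_1x_2\oplus x_3x_4\oplus x_5$ for $n=5$. In both cases $|W_g|\le8$ by Lemma~\ref{quad}(i). Thus $G$ is balanced and $|W_G|\le2^n+8$, which gives $nl(G)\ge116$ and $nl(G)\ge492$, respectively.
\end{proof}

\section{Conclusion and open problems}

Reading a polar form from the zeros of a ternary function gives a short proof that $NLB_8=116$. It also gives $NLB_{10}=492$, so Dobbertin's conjecture holds in 10 variables too. In 12 variables, his construction gives 2010 and Theorem~1 gives the upper bound 2012. The proof above does not decide the following two questions.

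\begin{problem}
Is $NLB_{12}$ equal to 2010 or to 2012?
\end{problem}

\begin{problem}
Does $2^{2n-1}-2^{n-1}-NLB_{2n}$ tend to infinity with $n$?
\end{problem}

\end{document}
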